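\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\e}{\varepsilon}

\title{Semi-inducibility of two 4-vertex graphs:\\ all edge densities and exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodn\'ar and Pikhurko left one case open in their study of the semi-inducibility constants of non-complete 4-vertex graphs, namely the blue-blue-red path. Its constant was recently found by Deng. We determine the asymptotic maximum and minimum density of this path at every edge density, together with the structure of all almost extremal graphs. For the unrestricted problem, we determine the exact maximum and all extremal graphs of every sufficiently large order. For a second 4-vertex graph, where the known bounds differ by $\Theta(n^2)$, we find the extremal function up to $O(n)$; it contains a term of order $n^{3/2}$. No proof needs a computer.
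\end{abstract}

\section{Introduction}

Let $H$ be a graph in which every edge is red or blue. An \emph{embedding} of $H$ into a graph $G$ is an injection $V(H)\to V(G)$ under which red edges become edges and blue edges become non-edges. Let $\Lambda_H(G)$ be the number of embeddings and $\lambda_H(G)$ their proportion among all injections. The \emph{semi-inducibility problem} of Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS} is to find $\Lambda_H(n)$, the largest value of $\Lambda_H(G)$ for an $n$-vertex graph $G$. The limit of the corresponding proportions is the \emph{semi-inducibility constant} $\lambda_H$. For complete $H$ this is the inducibility problem of Pippenger and Golumbic~\cite{PG}.

Bodn\'ar and Pikhurko~\cite{BP} listed the 18 essentially different non-complete graphs $H_0,\dots,H_{17}$ on four vertices. Among those not treated earlier, they obtained exact results for large $n$ with two exceptions: the graph $H_3$, and the graph $H_{15}$ when $n\equiv1\pmod 3$. These two cases are the subject of this paper.

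The graph $H_3$ is the path with blue edges $01$, $12$ and red edge $23$. It was conjectured in~\cite{BP} that $\lambda_{H_3}=0.150083\ldots$ is attained by the disjoint union of a clique and an almost regular graph. Deng~\cite{D} proved this by analysing one specially chosen extremal graphon. That theorem gives the constant, but does not describe the extremal or almost extremal graphs. The finer problem in which the edge density of $G$ is prescribed was studied for other small graphs by Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV} and by Deng and Hou~\cite{DH}.

Our first result (Theorem~\ref{th:profile}) solves this finer problem for $H_3$. The possible limits of $\lambda_{H_3}(G)$ at edge density $\rho$ form the interval $[\rho(1-\rho)-M(1-\rho),\,M(\rho)]$, where
\begin{equation}\label{eq:M}
M(\rho):=\rho(1-\rho)^2+(1-\rho)\max_{0\le w\le\sqrt\rho}\frac{w^2(\rho+w)(3\rho-1+\rho w-w^2)}{(1+w)^3}.
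\end{equation}
There are three ranges, shown in Table~\ref{ta:1}, and the listed constructions are asymptotically the only extremal ones. Maximising over $\rho$ gives a short new proof of Deng's theorem, now with stability.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
\hline
Edge density & $M(\rho)$ & Construction\\ \hline\hline
$0\le\rho\le 2\sqrt{10}-6$ & $\rho(1-\rho)^2$ & Regular graph\\ \hline
$2\sqrt{10}-6\le\rho\le 9/16$ & See \eqref{eq:M} and Lemma~\ref{lm:opt} & Clique and regular graph\\ \hline
$9/16\le\rho\le1$ & $\rho(1-\sqrt\rho)$ & Clique and isolated vertices\\ \hline
\end{tabular}
\caption{The maximum density of $H_3$ at edge density $\rho$.}\label{ta:1}
\end{table}

Our second result (Theorem~\ref{th:exact}) is exact. For large $n$, every extremal graph for $H_3$ is the disjoint union of a clique and a triangle-free graph whose degrees differ by at most 1. If two degrees occur in the latter graph, then the vertices of one of these degrees span a balanced complete bipartite graph. We express $\Lambda_{H_3}(n)$ as the maximum of an explicit function of three integers, and its maximisers give all extremal graphs.

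The graph $H_{15}$ has red edges $01,02$ and blue edges $03,12,13$. For $n=3m+1$ and $k=\lfloor m/2\rfloor$, it is proved in~\cite{BP} that $nm^3-\Lambda_{H_{15}}(n)$ lies between $6k^2+O(k)$ and $\frac{15}2k^2+O(k)$. We show (Theorem~\ref{th:15}) that
\[
nm^3-\Lambda_{H_{15}}(n)=6k^2+k^{3/2}+O(k).
\]
In particular, the constant 6 cannot be increased, contrary to a remark made without proof in~\cite{BP}.

Section~\ref{se:prelim} collects notation and tools. Section~\ref{se:cases} treats $H_3$, first asymptotically and then exactly, and ends with $H_{15}$.

\section{Preliminaries}\label{se:prelim}

\subsection{Graphs}

We write $\Gamma(v)$ and $d_v$ for the neighbourhood and the degree of a vertex $v$, and $e(X)$ and $e(X,Y)$ for the numbers of edges inside $X$ and between $X$ and $Y$. Disjoint union is denoted by $+$. Let $t(G)$ be the number of triangles in $G$, and let
\[
\sigma(G):=\sum_{uv\in E(G)}(d_u-d_v)^2=\sum_v d_v^3-2\sum_{uv\in E(G)}d_ud_v .
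\]
Deleting one edge from each triangle and applying Mantel's theorem gives
\begin{equation}\label{eq:Mantel}
e(X)\le\lfloor |X|^2/4\rfloor+t(G[X]).
\end{equation}

A sequence of graphs of orders $n\to\infty$ is \emph{almost $\rho$-regular} if all but $o(n)$ degrees are $\rho n+o(n)$. It has \emph{type $(a,x)$} if there are vertex partitions $A\cup B$ with $|A|=an+o(n)$ such that $A$ spans $o(n^2)$ non-edges, $e(A,B)=o(n^2)$, and all but $o(n)$ vertices of $B$ have degree $xn+o(n)$.

The leading terms of the next identity appear in~\cite{D}.

\begin{lemma}\label{lm:id}
Let $f(d):=d^3-(n-5)d^2+(n^2-4n+2)d$. Every graph $G$ with $n$ vertices and $e$ edges satisfies
\begin{align}
\Lambda_{H_3}(G)&=2\sum_{uv\in E(G)}d_ud_v-(n-5)\sum_vd_v^2+2(n^2-4n+2)e-4e^2-6t(G)\label{eq:id1}\\
&=\sum_vf(d_v)-4e^2-\sigma(G)-6t(G).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Map $(1,2)$ to an ordered pair $(u,v)$ of distinct non-adjacent vertices. If the images of $0$ and $3$ may coincide, there are $(n-2-d_u)d_v$ ways to choose them. The total is
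\[
(n-2)\sum_vd_v(n-1-d_v)-\Big(4e^2-\sum_vd_v^2-2\sum_{uv\in E(G)}d_ud_v\Big).
\]
We must subtract twice the number of triples that span exactly one edge. The number of these triples is $\sum_{uv\in E(G)}(n-d_u-d_v+|\Gamma(u)\cap\Gamma(v)|)=ne-\sum_vd_v^2+3t(G)$.
\end{proof}

\subsection{Bipartite graphs with given degrees}

Integers are \emph{nearly equal} if any two of them differ by at most 1. The following facts are standard.

\begin{lemma}\label{lm:bip}
Let $U,V$ be disjoint sets and let $(d_u)_{u\in U}$, $(d_v)_{v\in V}$ be non-negative integers with the same sum $\mu$. There is a bipartite graph with parts $U,V$ and these degrees if
\begin{enumerate}
\item[(i)] $d_u\le|V|$ for all $u\in U$, and the numbers $d_v$, $v\in V$, are nearly equal; or
\item[(ii)] $\mu>0$ and $d_ud_v\le\mu$ for all $u\in U$ and $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), order $V$ cyclically, starting with the larger values of $d_v$, and let each $u\in U$ in turn take the next $d_u$ vertices. For (ii), the weights $d_ud_v/\mu\in[0,1]$ form a fractional solution, so the integrality theorem for flows applies.
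\end{proof}

To join $U$ to $V$ \emph{evenly} means to use (i) to give every vertex of $U$ all the edges that it still needs, so that the vertices of $V$ receive nearly equal numbers of these edges.

\subsection{Graphons}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Its degree function is $d(u):=\int W(u,v)\,dv$ and its density is $\int d$. Put $\varphi(z):=z^3-z^2$ and
\[
\sigma(W):=\frac12\iint W(u,v)\big(d(u)-d(v)\big)^2\,du\,dv,\qquad Q(W):=\int\varphi(d)-\sigma(W).
\]
By Lov\'asz and Szegedy~\cite{LS}, every sequence of graphs of growing orders has a subsequence in which all homomorphism densities converge to those of a graphon, and every graphon is such a limit.

Suppose that graphs $G$ of orders $n\to\infty$ converge to a graphon $W$ of density $\rho$. Then the distribution of $d_v/n$ converges to that of $d$, because its moments are densities of stars. Also $\sigma(G)/n^4\to\sigma(W)$, because each is the density of the 3-edge star minus that of the 3-edge path. Hence~\eqref{eq:id2} gives
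\begin{equation}\label{eq:lim}
\lambda_{H_3}(G)\to\rho-\rho^2+Q(W).
\end{equation}

\section{Individual cases}\label{se:cases}

\subsection{Graph $H_3$ at a given edge density}

We first optimise the construction. Fix $\rho\in(0,1)$. For $a\in[\rho,\sqrt\rho]$ let
\[
x(a):=\frac{\rho-a^2}{1-a},\qquad \psi(a):=a\varphi(a)+(1-a)\varphi(x(a)).
\]
The function $x(a)$ decreases from $\rho$ to 0. By~\eqref{eq:id2}, a sequence of type $(a,x(a))$ has limiting edge density $\rho$ and limiting $H_3$-density $\rho-\rho^2+\psi(a)$. For an almost $\rho$-regular sequence the same holds with $a=\rho$. Put $\rho_0:=2\sqrt{10}-6=0.3245\ldots$ and, for $w\ge0$,
\[
\hat a(w):=\frac{1+\sqrt{1+6w+12w^2}}6,\qquad\hat\rho(w):=(1+w)\hat a(w)-w.
\]
If $\rho_0\le\rho<9/16$, let $a_\rho:=\hat a(w)$, where $w$ is the largest solution of $\hat\rho(w)=\rho$ (the next proof shows that there is one). If $\rho\ge9/16$, let $a_\rho:=\sqrt\rho$. In both cases let $x_\rho:=x(a_\rho)$.

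\begin{lemma}\label{lm:opt}
We have $M(\rho)=\rho-\rho^2+\max\psi$. The set of maximisers of $\psi$ is $\{\rho\}$ for $\rho<\rho_0$, $\{\rho,a_\rho\}$ for $\rho=\rho_0$, and $\{a_\rho\}$ for $\rho>\rho_0$. Every maximiser satisfies $a+2x(a)<1$.
\end{lemma}

\begin{proof}
The difference $w:=a-x(a)$ increases from 0 to $\sqrt\rho$, and $a=(\rho+w)/(1+w)$. We have $a-\rho=(1-a)w$ and $x(a)-\rho=-aw$. Expanding $\varphi$ about $\rho$ gives
\[
\psi(a)-\varphi(\rho)=a(1-a)w^2\big(3\rho-1+(1-2a)w\big)=\frac{(1-\rho)w^2(\rho+w)}{(1+w)^3}\,(3\rho-1+\rho w-w^2).
\]
This proves the first statement. The last factor has maximum $\rho^2/4+3\rho-1$, attained at $w=\rho/2$, and this number has the sign of $\rho-\rho_0$. So $a=\rho$ is a maximiser exactly when $\rho\le\rho_0$, and there is another maximiser exactly when $\rho\ge\rho_0$.

Next, $\psi'(a)=w(6a^2-2a-2w^2-w)$. For $w>0$ this has the sign of $a-\hat a(w)$, which is the sign of $\rho-\hat\rho(w)$. The function $\hat a$ is convex and strictly increasing, so $\hat\rho$ is strictly convex. Note that $\psi'(\sqrt\rho)=\rho(4\sqrt\rho-3)$.

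If $\rho\ge9/16$, then $\hat\rho(\sqrt\rho)\le\rho$ and $\hat\rho(0)=1/3<\rho$, so $\psi$ is strictly increasing. If $\rho<9/16$, then a maximiser $a\ne\rho$ is an interior point. Thus $\hat\rho$ equals $\rho$ at the corresponding $w$ and is below $\rho$ somewhere to the left of it. By convexity $w$ is the largest solution, and $a=a_\rho$.

The last statement is clear if $a=\rho\le\rho_0$ or $a=\sqrt\rho$. Otherwise $a+2x(a)=3\hat a(w)-2w<1$, since $1+6w+12w^2<(1+4w)^2$.
\end{proof}

\begin{theorem}\label{th:profile}
Let $\rho\in[0,1]$ and consider sequences of graphs $G$ of orders $n\to\infty$ whose edge density tends to $\rho$.
\begin{enumerate}
\item The possible limits of $\lambda_{H_3}(G)$ form the interval $[\rho(1-\rho)-M(1-\rho),\,M(\rho)]$.
\item If $0<\rho<\rho_0$, then $\lambda_{H_3}(G)\to M(\rho)$ if and only if the sequence is almost $\rho$-regular. If $\rho_0<\rho<1$, this happens if and only if the sequence has type $(a_\rho,x_\rho)$. If $\rho=\rho_0$, it happens if and only if every subsequence has a subsequence of one of these two kinds.
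\item A sequence attains the lower endpoint if and only if its complements attain $M(1-\rho)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Split the injections that send $01$ to a non-edge and $23$ to an edge according to the image of $12$. This shows that
\begin{equation}\label{eq:compl}
\lambda_{H_3}(G)+\lambda_{H_3}(\overline G)=\rho(1-\rho)+o(1).
\end{equation}
The cases $\rho=0,1$ follow, so let $W$ be a graphon of density $\rho\in(0,1)$. Our main task is to show that $Q(W)\le\max\psi$.

Suppose that $d\ge\theta$ on a set $A$ and $d\le\theta$ on its complement $A^c$. Put $\chi:=\max\{d-\theta,0\}$. As $|\chi(u)-\chi(v)|\le|d(u)-d(v)|$ and $W\le1$, we have
\[
\sigma(W)\ge\int d\cdot\chi^2-\iint W(u,v)\chi(u)\chi(v)\,du\,dv\ge\int d\cdot\chi^2-\Big(\int\chi\Big)^2.
\]
Therefore
\begin{equation}\label{eq:key}
Q(W)\le\int_A\big((2\theta-1)d^2-\theta^2d\big)+\Big(\int_A(d-\theta)\Big)^2+\int_{A^c}\varphi(d).
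\end{equation}
The idea is to choose $A$ so that its measure equals its average degree, as it would for a clique.

\begin{claim}\label{cl:cut}
There are $a\in[\rho,\sqrt\rho]$, $\theta\in[0,a]$ and a set $B$ of measure $1-a$ such that $g:=\min\{d,\theta\}$ has mean $x(a)$ on $B$ and $Q(W)\le a\varphi(a)+\int_B\varphi(g)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $T(s)$ be the largest integral of $d$ over a set of measure $s$. Then $T$ is continuous, $T(s)\ge\rho s>s^2$ for $0<s<\rho$, and $T(1)<1$. So there are a set $A$ of measure $a_0\in(0,1)$ and a number $\theta_0\ge0$ such that $\int_Ad=a_0^2$, with $d\ge\theta_0$ on $A$ and $d\le\theta_0$ on $A^c$. Clearly $\theta_0\le a_0$.

If $\theta_0\le1/2$, take $a:=a_0$, $\theta:=\theta_0$ and $B:=A^c$. The first integrand in~\eqref{eq:key} is concave in $d$. By Jensen's inequality, the first two terms sum to at most
\begin{equation}\label{eq:Jensen}
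a\big((2\theta-1)a^2-\theta^2a\big)+a^2(a-\theta)^2=a\varphi(a).
\end{equation}

If $\theta_0>1/2$, take $\theta:=1/2$. The set $A':=\{d>1/2\}$ contains $A$. So its measure $m$ is at least $a_0$, while the mean of $d$ on it is at most $a_0$. Thus $0<\int_{A'}(d-1/2)\le m(m-1/2)$, and we can choose $a\in(1/2,m]$ with $\int_{A'}(d-1/2)=a(a-1/2)$. Then $\int_{A'}d=a^2+(m-a)/2$. When~\eqref{eq:key} is applied to $A'$, its first two terms sum to $a\varphi(a)+(m-a)\varphi(1/2)$. Let $B$ consist of the complement of $A'$ and a subset of $A'$ of measure $m-a$.

In both cases the required inequality holds and $a^2+\int_Bg=\rho$. Since $0\le g\le a$, we get $\rho\le a\le\sqrt\rho$.
\end{proof}

Write $x:=x(a)$, so that $x\le\theta\le a$. The tangent $\ell_y$ to $\varphi$ at a point $y$ satisfies
\begin{equation}\label{eq:tangent}
\varphi(z)-\ell_y(z)=(z-y)^2(z+2y-1).
\end{equation}
If $\theta+2x\le1$, then $\varphi\le\ell_x$ on $[0,\theta]$, and Claim~\ref{cl:cut} gives $Q(W)\le\psi(a)$. If $\theta+2x>1$, let $y:=(1-\theta)/2<x$ and choose $a'>a$ with $x(a')=y$. Now $\varphi\le\ell_y$ on $[0,\theta]$ and $a'>a\ge\theta>y$, so
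\[
Q(W)\le\ell_y(\rho)+a(a-y)^2(a-\theta)<\ell_y(\rho)+a'(a'-y)^2(a'-\theta)=\psi(a').
\]
Hence $Q(W)\le\max\psi$.

Suppose that equality holds. Then we are in the case $\theta+2x\le1$ and $a$ maximises $\psi$. By Lemma~\ref{lm:opt}, $3x\le\theta+2x\le a+2x<1$. Thus~\eqref{eq:tangent} forces $g=x$ on $B$; here and below we ignore null sets. Since $x<1/2$, we must have $m=a$ if the second case of Claim~\ref{cl:cut} occurred. So in both cases $d=x$ on $B$, while on $A:=B^c$ we have $d\ge x$ and $d$ has mean $a$.

Apply~\eqref{eq:key} and~\eqref{eq:Jensen} again, this time with $\theta=x$. The first integrand is now strictly concave, so $d=a$ on $A$. It follows that $Q(W)=\psi(a)-\sigma(W)$, whence $\sigma(W)=0$. If $a=\rho$, then $d$ is constant. Otherwise $a>x$, so $W=0$ on $A\times B$ and therefore $W=1$ on $A\times A$.

Conversely, each maximiser $a$ is realised by the graphon that equals 1 on $A\times A$, $x/(1-a)$ on $B\times B$ and 0 elsewhere; note that $x<1-a$ by Lemma~\ref{lm:opt}. By~\eqref{eq:lim}, the largest limit is $M(\rho)$. Now~\eqref{eq:compl} gives the smallest limit and Part~3. Convex combinations of two graphons attaining the endpoints give all intermediate values, which proves Part~1.

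For Part~2, we have seen that the listed sequences attain $M(\rho)$. For the other direction it suffices to consider convergent sequences. If the limit has constant degree, the sequence is almost regular. Otherwise let $A$ consist of the vertices of degree above $(a_\rho+x_\rho)n/2$ and let $B$ consist of the rest. Then $|A|=a_\rho n+o(n)$, and with $o(n)$ exceptions the degrees are $a_\rho n+o(n)$ on $A$ and $x_\rho n+o(n)$ on $B$. As $\sigma(G)=o(n^4)$, we get $e(A,B)=o(n^2)$, and so $A$ spans $o(n^2)$ non-edges.
\end{proof}

The value of $\lambda_{H_3}$ in the next corollary is due to Deng~\cite{D}, where an equivalent optimisation is carried out. The new part is the description of all almost extremal graphs.

\begin{corollary}\label{co:stab}
The function $M$ has a unique maximiser $\rho_*$, and $\lambda_{H_3}=M(\rho_*)$. A sequence of graphs satisfies $\lambda_{H_3}(G)\to\lambda_{H_3}$ if and only if it has type $(\alpha,\delta):=(a_{\rho_*},x_{\rho_*})$. Moreover, $1-2\rho_*=2\delta-3\delta^2$ and
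\begin{equation}\label{eq:num}
0.601<\alpha<0.602,\qquad0.112<\delta<0.113,\qquad0.281<\frac\delta{1-\alpha}<0.282.
\end{equation}
\end{corollary}

\begin{proof}
For $0<x<a<1$ let $p(a,x):=\rho-\rho^2+a\varphi(a)+(1-a)\varphi(x)$, where $\rho=a^2+(1-a)x$. Then $p(a,x)\le M(\rho)$ and $p(0.6,0.11)>0.15$. Outside $(\rho_0,9/16)$ we have $M\le4/27<0.15$. So every maximiser $\rho$ of $M$ lies in this interval, and $(a,x)=(a_\rho,x_\rho)$ is a critical point of $p$. In particular $1-2\rho+\varphi'(x)=0$.

With $w:=a-x>0$, we can write $a=\hat a(w)=1/3+\tau w$, where $\tau>0$. The equations $\psi'(a)=0$ and $1-2\rho+\varphi'(x)=0$ become
\[
(2-6\tau^2)w=2\tau-1,\qquad(3\tau^2-8\tau+3)w=2\tau-4/3.
\]
The first gives $1/2<\tau<1/\sqrt3$, and eliminating $w$ gives $54\tau^3-81\tau^2+30\tau-1=0$. This cubic changes sign on each of $(0,0.5)$, $(0.54819,0.5482)$ and $(0.6,1)$. So $\tau$ is the middle root. This determines $\rho$ and gives $0.48942<w<0.48969$, from which~\eqref{eq:num} follows. The rest follows from Theorem~\ref{th:profile}.
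\end{proof}

\subsection{Exact result for $H_3$}

Call a triple of integers $(b,r,k)$ \emph{admissible} for $n$ if
\[
n/3\le b\le n/2,\qquad0.281b\le r\le0.282b,\qquad0\le k<b,\qquad br+k\text{ is even}.
\]
Let
\[
c(b,r,k):=\max\Big\{(r+1)k-2\lfloor k^2/4\rfloor,\ \ r(b-k)-2\lfloor(b-k)^2/4\rfloor\Big\}.
\]
Consider the triangle-free graphs with $k$ vertices of degree $r+1$ and $b-k$ vertices of degree $r$. By Mantel's theorem, each has at least $c(b,r,k)$ edges between these two classes. Equality holds exactly when one class, possibly an empty one, spans a complete bipartite graph with nearly equal parts. Let $\mathcal G(b,r,k)$ consist of the graphs with equality. With $m:=n-b$ and $f$ as in Lemma~\ref{lm:id}, put
\begin{align*}
F_n(b,r,k):={}&mf(m-1)+kf(r+1)+(b-k)f(r)-\big(m(m-1)+br+k\big)^2\\
&-m(m-1)(m-2)-c(b,r,k).
\end{align*}
By~\eqref{eq:id2}, this is $\Lambda_{H_3}(K_{n-b}+G')$ for every $G'\in\mathcal G(b,r,k)$.

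\begin{theorem}\label{th:exact}
For all sufficiently large $n$, the value $\Lambda_{H_3}(n)$ is the maximum of $F_n$ over admissible triples. The extremal graphs are precisely the graphs $K_{n-b}+G'$, where $(b,r,k)$ attains this maximum and $G'\in\mathcal G(b,r,k)$.
\end{theorem}

The lower bound comes from the following lemma.

\begin{lemma}\label{lm:exist}
If $n$ is large and $(b,r,k)$ is admissible, then $\mathcal G(b,r,k)\ne\emptyset$.
\end{lemma}

\begin{proof}
Name the two classes $X,Y$ and their required degrees $r_X,r_Y$ so that
\[
c:=c(b,r,k)=r_X|X|-2\lfloor|X|^2/4\rfloor=r_Y|Y|-2\lfloor|Y|^2/4\rfloor+2\mu
\]
with $\mu\ge0$. Since the degree sum is even, $\mu$ is an integer. With $j:=|Y|-|X|$ we have
\begin{equation}\label{eq:mu}
2\mu=j\,(b/2-r-1/2)\pm b/2+O(1).
\end{equation}
As $0.218b\le b/2-r\le0.219b$, it follows that $j\ge-2$. If $b$ is odd, then so is $j$, and~\eqref{eq:mu} also gives $\mu\ge0.077b-O(1)$.

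Split $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ into nearly equal parts with $|X_1|\ge|X_2|$ and $|Y_1|\ge|Y_2|$. We need a triangle-free graph with the required degrees in which $X$ spans the complete bipartite graph with parts $X_1,X_2$. Start with these edges. Each vertex of $X_i$ then needs $p_i:=r_X-|X_{3-i}|>0$ neighbours in $Y$.

\medskip\noindent\emph{Case 1: $b$ is even.}
The degree sum is even and $r_X+r_Y$ is odd, so both $|X|$ and $|Y|$ are even. Join $X_1$ evenly to $Y_2$ and $X_2$ evenly to $Y_1$, which is possible as $r_X\le b/2$. On each $Y_i$ the remaining demands are nearly equal and sum to $(r_Y|Y|-c)/2=|Y_1||Y_2|-\mu$. This is positive because $c\le r_X^2/2$. So Lemma~\ref{lm:bip}(i), applied to $Y_1$ and $Y_2$, completes a bipartite graph with the required degrees.

\medskip
From now on $b$ is odd. Exactly one class has odd size, and its required degree is an even number $2s$. Thus
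\begin{equation}\label{eq:s}
2s=r_X(|X_1|-|X_2|)+r_Y(|Y_1|-|Y_2|).
\end{equation}

\noindent\emph{Case 2: $b$ is odd and $|Y_1|\ge r+2$.}
Put $V_i:=X_i\cup Y_i$ and fix $z\in Y_1$. Choose $S\subseteq S'\subseteq V_1\setminus\{z\}$ with $|S|=s$, $X_1\subseteq S'$ and $|S'|=\max\{s,|X_1|\}$. Choose $T\subseteq Y_2$ of size $r_Y-s$. The set $U:=V_1\setminus(S'\cup\{z\})$ lies in $Y_1$. Both $U$ and $V_2\setminus T$ have at least $r+1$ elements, while $|S'|,|X_2|\le b/4+O(1)<r$.

Join $z$ to $S\cup T$ and make $S'$ complete to $X_2$. Give each vertex of $S'$ its remaining neighbours arbitrarily in $Y_2\setminus T$. Every vertex of $V_2$ now has degree at most $|S'|+1\le r$. By~\eqref{eq:s}, the remaining demands on $V_2$ sum to $r_Y|U|$, so joining $V_2$ evenly to $U$ gives the required degrees. The only edges inside $V_1$ or $V_2$ go from $z$ to $S$, and there are no edges between $S$ and $T$. So the graph is triangle-free.

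\medskip\noindent\emph{Case 3: $b$ is odd and $|Y_1|\le r+1$.}
Now $0.436b-2\le|X|\le b/2+1$, so $p:=p_2$ lies between $0.031b-O(1)$ and $0.064b+O(1)$. Put
\[
q_i:=r_Y-|Y_{3-i}|,\qquad E_i:=q_i|Y_i|+\mu,\qquad\nu_i:=E_i/|Y_i|.
\]
Note that $-1\le q_i\le0.032b+O(1)$. We will place $E_i$ edges between $X$ and $Y_i$, and all but $\mu$ of the possible edges between $Y_1$ and $Y_2$. We have $E_1+E_2=c=p_1|X_1|+p_2|X_2|$ and $E_1-E_2=r_Y(|Y_1|-|Y_2|)$. So~\eqref{eq:s} gives
\begin{equation}\label{eq:E}
E_1=p_2|X_2|+s,\qquad E_2=p_1|X_1|-s,\qquad\nu_i=p|X|/|Y|+O(1).
\end{equation}
Let $e_2:=p_2\lceil1.01p\rceil$ and $e_1:=e_2+s$. Choose $P_i\subseteq X_i$ and $Q_i\subseteq Y_i$ with
\[
|P_i|=\lceil e_i/p_i\rceil,\qquad|Q_1|=\lfloor e_1/(\nu_1+1)\rfloor,\qquad|Q_2|=\lfloor e_2/\nu_2\rfloor.
\]
Then $|P_i|=1.01p+O(1)$ and $|Q_i|=1.01p|Y|/|X|+O(1)$, so $1.01p-O(1)\le|Q_i|\le0.09b$. Let $h:=p_1|P_1|-e_1$, so that $0\le h<p_1$.

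Fix $z\in Y_2\setminus Q_2$ and put $Y_2':=Y_2\setminus\{z\}$. Join $z$ to all of $Y_1\setminus Q_1$, to $h$ vertices of $P_1$, and to $q_2+|Q_1|-h$ vertices of $X_1\setminus P_1$. This gives $z$ degree $r_Y$. Then join evenly
\[
P_1\text{ to }Q_1,\qquad P_2\text{ to }Q_2,\qquad X_1\setminus P_1\text{ to }Y_2'\setminus Q_2,\qquad X_2\setminus P_2\text{ to }Y_1\setminus Q_1.
\]
The size estimates above show that all these steps are possible. There are $e_i$ edges between $X$ and $Q_i$ and, by~\eqref{eq:E}, $E_i$ edges between $X$ and $Y_i$.

It remains to add a bipartite graph between $Y_1$ and $Y_2'$. If $v\in Y_i\setminus\{z\}$ has $g_v$ neighbours in $X$, then it must have $m_v$ non-neighbours in this bipartite graph, where $m_v:=g_v-q_i-1$ for $v\in Q_1$ and $m_v:=g_v-q_i$ otherwise. These numbers sum to $\mu':=\mu-|Q_1|$ on each of $Y_1$ and $Y_2'$. Let $\mu_i$ be their sum on $Q_i$. Since $\nu_i=q_i+\mu/|Y_i|$, the choice of $|Q_i|$ gives
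\[
0\le\mu_i-\mu|Q_i|/|Y_i|\le\nu_i+1.
\]
Hence $\mu'-\mu_i\ge\mu(1-|Q_i|/|Y_i|)-|Q_1|-\nu_i-1$. If $\mu\ge b$, this is at least $0.4b$. If $\mu<b$, then $j=O(1)$ by~\eqref{eq:mu}, so $\nu_i\le0.032b+O(1)$ and $|Q_i|\le0.0324b$. In that case
\[
\mu'-\mu_i\ge(0.077\cdot0.87-0.0324-0.032)b-O(1)\ge0.002b.
\]
So on each of $Q_1$, $Y_1\setminus Q_1$, $Q_2$ and $Y_2'\setminus Q_2$, the numbers $m_v$ are nearly equal and have a non-negative sum. Thus they are non-negative. As these four sets have size $\Omega(b)$, every $m_v$ equals $\mu'/|Y_1|+O(1)$. Also $\mu'/|Y_1|\le\nu_1-q_1<|Y_1|/3$ and $\mu'\ge0.002b$. Therefore
\[
m_um_v\le2(\mu'/|Y_1|)^2+O(1)\le2\mu'/3+O(1)\le\mu'
\]
for all $u,v$, and Lemma~\ref{lm:bip}(ii) provides the required set of non-edges.

Both $X$ and $Y$ span bipartite graphs, and no vertex of $Y$ has neighbours in both $X_1$ and $X_2$. If a vertex of $X$ has neighbours in both $Y_1$ and $Y_2$, then all its neighbours in $Y$ lie in the independent set $Q_1\cup\{z\}$. So there are no triangles.
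\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
By Lemma~\ref{lm:exist}, $\Lambda_{H_3}(n)\ge F_n(b,r,k)$ for every admissible triple. Let $G$ be an extremal graph of order $n\to\infty$. We first modify single vertices and then single pairs, in the spirit of the strictness and flip-averseness conditions of Pikhurko, Slia\v can and Tyros~\cite{PST}.

\begin{claim}\label{cl:clique}
We have $G=K_{n-b}+G'$, where $b=(1-\alpha)n+o(n)$ and every vertex of $G'$ has degree $\delta n+o(n)$.
\end{claim}

\begin{proof}[Proof of Claim]
By Corollary~\ref{co:stab}, $G$ has type $(\alpha,\delta)$, say with partition $A_0\cup B_0$. Put $s_v:=\sum_{u\in\Gamma(v)}d_u$. With $o(n)$ exceptions, $(d_v/n,s_v/n^2)$ is within $o(1)$ of $(\alpha,\alpha^2)$ on $A_0$ and of $(\delta,\delta^2)$ on $B_0$.

Take any vertex $u$ and delete all edges at it. If we now join $u$ to $yn$ vertices of $A_0$ and $zn$ vertices of $B_0$, then by~\eqref{eq:id1} the number of embeddings changes by $(\Phi(y,z)+o(1))n^3$, where
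\[
\Phi(y,z):=2(y+z-1)(\alpha y+\delta z)+2(\alpha^2y+\delta^2z)-(y+z)^2+2(1-2\rho_*)(y+z).
\]
As $\alpha>1/2$, this is strictly convex in $y$. So a maximiser on $[0,\alpha]\times[0,1-\alpha]$ has $y\in\{0,\alpha\}$. Using $1-2\rho_*=2\delta-3\delta^2$, we get
\[
\tfrac12\,\partial\Phi/\partial z=(\alpha+\delta-1)y+(1-2\delta)(\delta-z).
\]
For $y=0$ the unique best choice is thus $z=\delta$. For $y=\alpha$ the right-hand side is at most $(\alpha-\delta)(\alpha+2\delta-1)<0$, so the best choice is $z=0$.

Since $G$ is extremal, the actual pair $(y,z)$ of every vertex is within $o(1)$ of $(\alpha,0)$ or of $(0,\delta)$. Let $A\cup B$ be the resulting partition. Comparing degrees shows that it differs from $A_0\cup B_0$ in $o(n)$ vertices. So the above estimates for $d_v$ and $s_v$ hold on $A$ and $B$ without exceptions.

By~\eqref{eq:id1}, the number of embeddings with a pair $uv$ present, minus the number with it absent, is
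\[
2\big(d_ud_v+s_u+s_v-n(d_u+d_v)+(1-2\rho_*)n^2\big)+o(n^2).
\]
Up to $o(n^2)$, this is $2(\alpha-\delta)(3\alpha+3\delta-2)n^2$ for $u,v\in A$, and $2(\alpha-\delta)(\alpha+2\delta-1)n^2$ for $u\in A$, $v\in B$. By~\eqref{eq:num} the first value is positive and the second is negative. Hence $A$ is a clique and $e(A,B)=0$.
\end{proof}

Write the degree sum of $G'$ as $br+k$ with $0\le k<b$. Then $r=\delta n+o(n)$, and $(b,r,k)$ is admissible by~\eqref{eq:num}. Let $\Delta$ be the sum, over $v\in V(G')$, of the distance from $d_v$ to $\{r,r+1\}$. The linear function $\ell$ that agrees with $f$ at $r$ and $r+1$ satisfies
\[
f(d)-\ell(d)=(d-r)(d-r-1)(d+2r+6-n).
\]
For each degree $d$ of $G'$ the last factor is at most $-0.6n$, and the product of the other two is at least twice the distance from $d$ to $\{r,r+1\}$. Therefore
\[
\sum_{v\in V(G')}f(d_v)\le kf(r+1)+(b-k)f(r)-1.2n\Delta.
\]
Let $X$ and $Y$ consist of the vertices of $G'$ of degree at least $r+1$ and at most $r$, respectively. Then $\big||X|-k\big|\le\Delta$ and
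\[
\sigma(G)\ge e(X,Y)\ge\max\big\{(r+1)|X|-2e(X),\ r|Y|-\Delta-2e(Y)\big\}.
\]
Each expression in the definition of $c(b,r,k)$ changes by at most $b$ when $k$ changes by 1. So~\eqref{eq:Mantel} gives $\sigma(G)\ge c(b,r,k)-(b+1)\Delta-2t(G')$. By~\eqref{eq:id2},
\[
\Lambda_{H_3}(G)\le F_n(b,r,k)-(1.2n-b-1)\Delta-4t(G').
\]
Since $\Lambda_{H_3}(G)\ge F_n(b,r,k)$, equality holds, with $\Delta=t(G')=0$ and $\sigma(G)=c(b,r,k)$. Thus $G'\in\mathcal G(b,r,k)$ and the triple maximises $F_n$.
\end{proof}

\subsection{Graph $H_{15}$}

\begin{theorem}\label{th:15}
If $n=3m+1\to\infty$, then
\[
\Lambda_{H_{15}}(n)=nm^3-\tfrac32m^2-(m/2)^{3/2}+O(m).
\]
\end{theorem}

\begin{proof}
We use the defects introduced in~\cite{BP}. For an $n$-vertex graph $G$, put $\e_v:=d_v-m$ and let $t(uv)$ be the number of triangles on an edge $uv$. The number of embeddings that map $(0,1)$ to $(u,v)$ is $(d_u-1-t(uv))(n-d_u-d_v+t(uv))$, and the two factors sum to $3m-d_v$. Since $ij=\lfloor(i+j)^2/4\rfloor-\lfloor(i-j)^2/4\rfloor$ for integers $i,j$, we obtain
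\[
D(G):=nm^3-\Lambda_{H_{15}}(G)=\sum_vD(v)+\sum_{uv\in E(G)}D(uv),
\]
where $D(v):=m^3-d_v\lfloor(3m-d_v)^2/4\rfloor$ and
\begin{equation}\label{eq:Duv}
D(uv):=\Big\lfloor\frac{(2+2t(uv)-2\e_u-\e_v)^2}4\Big\rfloor+\Big\lfloor\frac{(2+2t(uv)-\e_u-2\e_v)^2}4\Big\rfloor.
\end{equation}
We have $D(v)=0$ if $\e_v=0$, $D(v)=m$ if $\e_v=\pm1$, and always $D(v)\ge\e_v^2(3m-\e_v)/4$. Let $A$ and $B$ consist of the vertices of degree $m$ and $m+1$, and let $C$ consist of the rest. An edge inside $A$ has $D(uv)\ge2$, with equality if $t(uv)=0$. An edge between $A$ and $B$ with $t(uv)=0$ has $D(uv)=0$.

\medskip\noindent\emph{Construction.}
Choose $h\equiv-m\pmod4$ with $\sqrt{m/2}+3\le h<\sqrt{m/2}+7$. Then $y:=(3m-h)/2$, $I:=(m-h)/2$ and $N:=(hm-I)/2$ are integers. Write $N=hs+i$ with $0\le i<h$. Since $0\le I/h\le(h-3)^2/h\le h-5$, we have $(m-h+3)/2\le s\le m/2$.

Take disjoint sets $L,R,Z$ of sizes $y+1,y,h$, and subsets $S\subseteq L$ and $T\subseteq R$ of sizes $s+1$ and $m-s$. We aim for degree $m$ on $L\cup Z$ and degree $m+1$ on $R$. Join $Z$ completely to $S\cup T$, and delete a matching that covers $Z$ and has $i$ edges into $T$. Now each vertex of $Z$ has degree $m$, $e(Z,S)=N$ and $e(Z,T)=N+I$. The remaining demands on $L$ and on $R$ have the same sum, because $I=y-m$.

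A vertex of $S$ needs at most $m-h+1\le|R\setminus T|$ more neighbours, and a vertex of $T$ needs at most $m-h+2\le|L\setminus S|$. Join $S$ evenly to $R\setminus T$ and $T$ evenly to $L\setminus S$. The sets $L\setminus S$ and $R\setminus T$ have size $m+O(\sqrt m)$. On each of them the remaining demands are nearly equal and of size $m/2+O(\sqrt m)$. So Lemma~\ref{lm:bip}(i) completes the graph.

The resulting graph $G$ lies in the blow-up of a 5-cycle with parts $Z$, $S$, $R\setminus T$, $L\setminus S$, $T$. Thus it is triangle-free, and
\begin{equation}\label{eq:constr}
D(G)=my+2N=\tfrac32m^2+\tfrac12hm-I=\tfrac32m^2+(m/2)^{3/2}+O(m).
\end{equation}

\noindent\emph{Lower bound on the defect.}
Now let $G$ be extremal. Put $w(uv):=D(uv)-2$ for edges inside $A$ and $w(uv):=D(uv)$ for all other edges. For $v\in C$ let
\[
\kappa(v):=D(v)-\frac{m+|\Gamma(v)\cap A|}2+\frac12\sum_{u\in\Gamma(v)\cap A}w(uv).
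\]
We claim that $\kappa(v)\ge\max\{m/2,\,m\e_v^2/8\}$. If $\e_v=-1$, this holds because $D(v)=m$ and each $w(uv)$ in the sum is at least 1. If $|\e_v|\ge2$, then $\kappa(v)\ge\e_v^2(3m-\e_v)/4-m-\e_v/2$. This is at least $m\e_v^2/2-3m/2$ for $\e_v\le m$, and at least $m\e_v^2/4-2m$ for $m<\e_v\le2m$. Both bounds suffice.

Summing degrees over $A$ and over $B$ gives
\begin{equation}\label{eq:AB}
2e(A)-2e(B)=m|A|-(m+1)|B|-e(A,C)+e(B,C).
\end{equation}
Combining this with $D(G)=m|B|+2e(A)+\sum_{v\in C}D(v)+\sum_{uv}w(uv)$, we get
\begin{equation}\label{eq:Xi}
D(G)-\frac{mn-|B|}2\ \ge\ \Xi:=e(A)+e(B)+\sum_{v\in C}\kappa(v)+\frac12\sum_{uv\in E(G)}w(uv).
\end{equation}
It remains to show that $\Xi\ge(m/2)^{3/2}-O(m)$.

By~\eqref{eq:constr} and extremality, $\Xi=O(m^{3/2})$. Hence $|C|\le\sum_{v\in C}\e_v^2=O(\sqrt m)$, and~\eqref{eq:AB} shows that $|A|$ and $|B|$ are $3m/2+O(\sqrt m)$. By~\eqref{eq:Duv}, every edge satisfies
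\begin{equation}\label{eq:t}
t(uv)=O\big(1+|\e_u|+|\e_v|+\sqrt{w(uv)}\big).
\end{equation}
In particular, all degrees are $m+o(m)$ and every edge is in $o(m)$ triangles.

Let $L$ and $R$ consist of the vertices with fewer than $m/10$ neighbours in $A$ and in $B$, respectively. These sets are disjoint; let $Z$ consist of the remaining vertices. Any two vertices of $L$ have at least $0.3m-o(m)$ common neighbours in $B$. So $L$ is independent, and likewise $R$ is independent. Since $e(A)+e(B)=O(m^{3/2})$, only $O(\sqrt m)$ vertices lie outside $(A\cap L)\cup(B\cap R)$. Thus $h:=|Z|$ and $j:=|L|-|R|$ are $O(\sqrt m)$.

For $z\in Z$, let $\ell_z$ and $r_z$ be the numbers of neighbours of $z$ in $L$ and $R$, and put
\[
\eta_z:=1+|\e_z|+\frac1m\sum_{u\in\Gamma(z)}w(uz),\qquad\text{so that}\qquad\sum_{z\in Z}\eta_z=O(\sqrt m).
\]
The vertex $z$ has at least $m/11$ neighbours in $A\cap L$. By averaging and~\eqref{eq:t}, one of them, say $u$, has $t(uz)=O(\eta_z)$. Both $\Gamma(u)$ and $\Gamma(z)\setminus L$ avoid $L$, so $m+(d_z-\ell_z)-t(uz)\le n-|L|$. The same argument applies to $B\cap R$, and we obtain
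\begin{equation}\label{eq:lr}
\ell_z\ge\frac{m-h+j}2-O(\eta_z),\qquad r_z\ge\frac{m-h-j}2-O(\eta_z).
\end{equation}
As $\ell_z+r_z\le m+\eta_z$, it follows that $|\ell_z-r_z-j|\le h+O(\eta_z)$. On the other hand, since $L$ and $R$ are independent,
\[
\sum_{z\in Z}(\ell_z-r_z)=\sum_{v\in L}d_v-\sum_{v\in R}d_v=m|L|-(m+1)|R|+O(\sqrt m)=m\big(j-\tfrac32\big)+O(\sqrt m).
\]
Hence $m|j-3/2|\le h^2+|j|h+O(\sqrt m)$. The right-hand side is $O(m)$, so $j=O(1)$. Since $j$ is an integer, the same inequality now gives $h^2\ge m/2-O(\sqrt m)$, that is, $h\ge\sqrt{m/2}-O(1)$.

By~\eqref{eq:lr}, each $z\in Z\cap A$ sends at least $m/2-O(\sqrt m)$ edges to $A\cap L$, and each $z\in Z\cap B$ sends at least that many to $B\cap R$. Each $z\in Z\cap C$ has $\kappa(z)\ge m/2$. These contributions to $\Xi$ are disjoint, so
\[
\Xi\ge h\big(m/2-O(\sqrt m)\big)\ge(m/2)^{3/2}-O(m).
\]
Together with~\eqref{eq:constr} and~\eqref{eq:Xi}, this proves the theorem.
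\end{proof}

\section{Concluding remarks}

Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite[Question~2]{BLMPV} asked whether every red-blue tree has an interval of edge densities on which it is asymptotically maximised by joining an independent set completely to an almost regular graph. After exchanging the colours, Theorem~\ref{th:profile} shows that the red-red-blue path has this property on the whole of $[0,1]$.

Two questions remain open. Theorem~\ref{th:exact} relies on compactness, so it gives no explicit lower bound on the orders $n$ for which it holds. Also, we have not determined the linear term in Theorem~\ref{th:15}, so the exact value of $\Lambda_{H_{15}}(3m+1)$ is still unknown.

\end{document}
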